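# Deformation classes of non-symplectic involutions on manifolds of K3^[n]-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohashi and Wandel studied non-symplectic involutions with 19 parameters on manifolds of K3^[2]-type. We describe the conjugacy classes of such involutions on manifolds of K3^[n]-type for every n, and give an exact formula for the number of deformation classes. We also determine how this number grows with n for every smaller number of parameters. In particular, the total number of deformation classes of non-symplectic involutions lies between two positive multiples of n^230.

## 1. Results

Let ι be a biregular non-symplectic involution of a manifold X of K3^[n]-type, and put **m = n−1**. Let r be the rank of the invariant lattice T = H²(X,ℤ)^ι. Then 1 ≤ r ≤ 21, and (X,ι) has 21−r parameters. Let **D_r(n)** be the number of deformation classes of such pairs.

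The *conjugacy class* of ι is its action on H²(X,ℤ) up to parallel transport. The involution acts on the discriminant group ℤ/2m of H²(X,ℤ) by ±1, and we call this its *sign*. For n = 2 we take the sign to be −.

### Previously known results

- Ohashi and Wandel [OW] showed that for n = 2 and r = 2 there are four conjugacy classes and at most five deformation classes.
- Joumaah [J] proved that, for all n and r, deformation classes correspond to orbits of certain chambers. His criterion separates the natural involution from its flop, so D₂(2) = 5.
- Boissière, Camere and Sarti [BCS] classified the invariant lattices for n = 2.
- Camere, Cattaneo and Cattaneo [CCC] determined the possible discriminant groups for all n, and listed the invariant and coinvariant lattices with r = 2 for n ≤ 5. For T = U(2), they showed that one embedding gives a single deformation class for all n, and that another gives three classes for n = 5.
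- Each D_r(n) is finite, by Degtyarev, Itenberg and Kharlamov [DIK].

To my knowledge, neither a formula for D₂(n) nor the growth of D_r(n) for any r ≥ 2 was known.

### New results

Let ω(j) be the number of primes dividing j. For integers b, c and a positive integer d, put

$$\nu_{b,c}(d)=\frac1d\,\#\{(x,y)\in(\mathbb Z/d)^2:\ mx^2+bxy+cy^2\equiv1 \bmod d\}.$$

Both ν_{b,c} and Euler's function φ are defined to be 0 at non-integers. Put t(2) = 1. For m ≥ 3, let t(m) be the number of coprime pairs x, y > 0 with x odd and x²+2y² = m.

For k = 1, 2, let N_k ≅ U(k)⊕⟨2⟩ be ℤ³ with the form (A,B,C)² = 2(B²−kAC).

**Theorem A (19 parameters, every dimension).** *Let r = 2 and n ≥ 2.*

*(1) In sign − there are three conjugacy classes, with T = U, U(2) and ⟨2⟩⊕⟨−2⟩, each consisting of one deformation class. There is one further conjugacy class for each row below whose condition holds, and there are no others. The class of a row consists of exactly* $1+\sum_{j\in J}2^{\omega(j)-1}$ *deformation classes.*

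| condition | T | J |
|---|---|---|
| m odd | ⟨2⟩⊕⟨−2⟩ | 1 < j ≤ m+4, j ≡ m mod 4 |
| m even | U(2) | 1 < j ≤ m/2+2, j ≡ m/2 mod 2 |
| m ≡ 0 mod 4 | ⟨2⟩⊕⟨−2⟩ | 1 < j ≤ m/4+1, j even |

*(2) Let n ≥ 3. The conjugacy classes of sign + correspond to the O(N_k)-orbits, k = 1, 2, of primitive vectors v ∈ N_k with v² = 2m, and T = v^⊥. The number of deformation classes of sign + is*

$$\frac14\sum_{-m<b\le m}\ \sum_{-1\le c<b^2/4m}\Big(\nu_{b,c}(\Delta)+\nu_{b,c}(\Delta/4)\Big)+\frac{t(m)}2+\varphi(\sqrt m),\qquad \Delta=b^2-4mc. \tag{1}$$

*(3) Every conjugacy class of sign + contains at least* $c\,n^{3/2}$ *deformation classes, for an absolute constant c > 0. Hence, for all large n, exactly three conjugacy classes consist of a single deformation class.*

The first values are as follows.

| n | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| Σ ν(Δ) | | 4 | 8 | 18 | 16 | 24 |
| Σ ν(Δ/4) | | 2 | 2 | 6 | 8 | 8 |
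| classes of sign + | | 2 | 3 | 7 | 6 | 8 |
| classes of sign − | 5 | 5 | 6 | 8 | 6 | 6 |
| **D₂(n)** | **5** | **7** | **9** | **15** | **12** | **14** |

The column n = 2 recovers [OW] and [J]. The row U(2) of part (1) with m = 4 recovers the three classes of [CCC].

**Theorem B (fewer parameters).** *As n → ∞,*

$$D_2(n)=n^{2+o(1)},\qquad D_3(n)\asymp n^5\sum_{d\mid n-1}\frac1d,\qquad D_r(n)\asymp n^{(r-1)(r+2)/2}\quad(4\le r\le21).$$

*The total number of deformation classes of non-symplectic involutions on manifolds of K3^[n]-type is* $\asymp n^{230}$. *In contrast, for 3 ≤ r ≤ 19 the number of conjugacy classes is bounded independently of n.*

Here f ≍ g means f ≪ g and g ≪ f. Implied constants never depend on n.

## 2. Reduction to lattices

Let Λ = U⁴⊕E₈², with E₈ negative definite. A primitive v ∈ Λ with v² = 2m is unique up to O(Λ), and L = v^⊥ is the K3^[n] lattice.

Call a ∈ Λ a **wall vector** for v if

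$$a^2\ge-2,\qquad |(a,v)|\le m,\qquad (a,v)^2>2m\,a^2 .$$

The last condition says that the projection of a to L_ℚ has negative square.

Let T ⊂ L be a primitive hyperbolic sublattice. Its *walls* are the hyperplanes a^⊥ ⊂ T_ℝ, where a is a wall vector in T_ℚ⊕ℚv. They are locally finite in {h ∈ T_ℝ : h² > 0}. The components of their complement in this set are the *chambers* of T.

We use the following published results.

**(I)** [Ma, Lemma 9.2]. Let G ⊂ O(L) be the subgroup acting by ±1 on the discriminant group. The monodromy group Mon consists of the elements of G that preserve the orientation of positive 3-spaces. Thus G = Mon×{±1}.

**(II)** [BM, Theorems 5.7 and 12.1], [BHT], [Mo]; see also [KLM]. The wall divisors (primitive MBM classes) of L are the primitive vectors proportional to projections of wall vectors.

**(III)** [J, §9], combined with (II). Deformation classes of pairs (X,ι) correspond bijectively to Mon-orbits of pairs (ι,K), where ι ∈ Mon is an involution with hyperbolic fixed lattice T, and K is a chamber of T. For r = 21 the pairs are rigid, and this is the global Torelli theorem.

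**(IV)** Nikulin's theory of discriminant forms [N], in particular the following facts. We write A_M for the discriminant group of M.

- An indefinite even 2-elementary lattice is determined by its signature and discriminant form (Theorem 3.6.2).
- An even lattice of rank at most 3 has a unique primitive embedding in Λ up to O(Λ), so its isometries extend to Λ (Theorem 1.14.4).
- An indefinite even lattice M splits off U if its rank exceeds the number of generators of A_M by at least 3 (Corollary 1.13.5).

**(V)** Eichler's criterion [GHS, Proposition 3.3]. Let M be an even lattice containing U². Up to isometries acting trivially on A_M, a primitive vector x is determined by x² and the class of x/div(x) in A_M.

As in [CCC], we extend involutions to Λ. A **triple** (σ,v,K) consists of:

- an involution σ of Λ;
- a primitive vector v with v² = 2m and σv = ±v, such that T = (v^⊥)^σ is hyperbolic;
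- a chamber K of T.

If m = 1, we require σv = −v. The group O(Λ)×{±1} acts on triples, with the second factor changing only the sign of v.

**Lemma 2.1.** *Deformation classes map onto orbits of triples, with fibres of size at most two. For r = 2 the map is bijective.*

*Proof.* An isometry of L extends to Λ by v ↦ εv exactly when it acts by ε on A_L. An involution of L with hyperbolic fixed lattice preserves the orientation of positive 3-spaces. So orbits of triples are G-orbits of the pairs in (III). The first claim follows because [G : Mon] = 2.

If r = 2, the complement of T in L has rank 21, and its discriminant group has at most three generators. It therefore contains U, and hence a vector of square 2. The reflection in this vector lies in G∖Mon and fixes (ι,K). So the G-orbits and Mon-orbits agree. ∎

The eigenlattices of σ are 2-elementary. Conversely, every primitive 2-elementary sublattice of Λ is the fixed lattice of an involution. There are two cases.

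- **Sign +.** The lattice N = Λ^σ has signature (2,r−1) and contains v, and T is the complement of v in N. The walls come from the wall vectors in N.
- **Sign −.** Here Λ^σ = T, and v lies in P = T^⊥ ⊂ Λ, which has signature (3,21−r).

In sign −, let μ ∈ A_T correspond to v/div_P(v) ∈ A_P under the gluing. Thus μ ≠ 0 exactly when div_P(v) = 2.

**Lemma 2.2.** *In sign −, the walls are the hyperplanes δ^⊥, where δ ∈ T is primitive and either*

- *δ² = −2, or*
- *μ ≠ 0, the vector δ/2 represents μ, and −2m−8 ≤ δ² < 0.*

*Proof.* A vector a ∈ Λ∩(T_ℚ⊕ℚv) has the form (δ+jv)/2, with δ = a+σa ∈ T and j ∈ ℤ. Since (a,v) = jm, a wall vector has |j| ≤ 1.

For j = 0 the conditions say a² = −2. For j = ±1, the vector (δ±v)/2 lies in Λ exactly when μ ≠ 0 and δ/2 represents μ. The conditions then say −2m−8 ≤ δ² < 0. Such a δ is an odd multiple of a primitive vector, which satisfies the same conditions. ∎

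**Lemma 2.3.** *If |(a,v)| ≤ m and ℤv⊕ℤa contains a wall vector, then a is a wall vector.*

*Proof.* Let a′ = ka+lv be a wall vector, so k ≠ 0. Write b = (a,v) and 2c = a², and define b′, c′ in the same way. Then

$$k^2(b^2-4mc)=b'^2-4mc'>0.$$

Since b′ ≡ kb mod 2m and |b′| ≤ m, we have |b′| ≤ |kb|. Hence k²c ≥ c′ ≥ −1, and so c ≥ −1. ∎

## 3. Proof of Theorem A(1)

By (IV), T is U, U(2) or ⟨2⟩⊕⟨−2⟩, and P ≅ U²⊕E₈²⊕T(−1).

The value μ = 0 occurs for every m: take v ∈ U. A nonzero μ must satisfy q_T(μ) ≡ −m/2 mod 2. This condition is also sufficient. Indeed, choose u ∈ T(−1) such that u/2 corresponds to μ. Then u² ≡ 2m mod 8, and we can take v = u+2u′ for a suitable primitive u′ ∈ U.

By (IV), (V) and Lemma 2.1, the conjugacy classes are the O(T)-orbits of such μ, and the deformation classes are the O(T)-orbits of pairs (μ,K).

In all three cases O(T) is generated by −1 and one reflection. A fundamental domain for the stabiliser of μ is therefore one positive cone or half of one. The number of deformation classes is one more than the number of walls meeting the interior of this domain.

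If μ = 0, the only possible wall is the mirror of the reflection, so there is one class. For μ ≠ 0 we apply Lemma 2.2.

**The lattice ⟨2⟩⊕⟨−2⟩.** Let h, g be the standard basis. The class μ is g/2, h/2 or (h+g)/2 according as m ≡ 1, 3 or 0 mod 4. The reflection fixes μ. The interior walls are given by δ = xh+yg with 0 < x < y coprime, y²−x² ≤ m+4, and the parities prescribed by μ.

- For m odd, these correspond to the coprime factorisations j = (y−x)(y+x) of the integers j ≡ m mod 4 with 1 < j ≤ m+4.
- For m ≡ 0 mod 4, both x and y are odd. The walls correspond to the coprime factorisations j = ((y−x)/2)·((y+x)/2) of the even integers j ≤ m/4+1.

Each j > 1 has $2^{\omega(j)-1}$ unordered coprime factorisations.

**The lattice U(2).** Let e, f be the standard basis. The walls are given by δ = xe−yf with x, y > 0 coprime, j = xy ≤ m/2+2, and the parities prescribed by μ.

- For m ≡ 2 mod 4, we have μ = (e+f)/2. The reflection fixes μ, and we count the pairs of odd numbers x < y.
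- For m ≡ 0 mod 4, the reflection exchanges the two possible classes e/2 and f/2. We take μ = e/2 and count all pairs with x odd and y even.

Again each j ∈ J contributes $2^{\omega(j)-1}$. ∎

## 4. Proof of Theorem A(2)

Let m ≥ 2. By (IV), N is N₁ or N₂, and all its isometries extend to Λ. This gives the description of the conjugacy classes. By Lemma 2.1, we must count the orbits of 𝒢 = O(N)×{±1} on the set 𝒳 of pairs (v,K).

We view N₁ as the lattice of binary forms Ax²+2Bxy+Cy², on which SL₂(ℤ) acts by isometries. The lattice N₂ is isometric to the sublattice where A is even, which contains 2N₁. Also N₂ = I(2), where I is the unique unimodular lattice of signature (2,1).

### Step 1. Boundary rays

We show that each chamber is bounded by two rays, each of which lies on a wall or is rational and isotropic. Comparing determinants shows that T is isotropic exactly when m is a square.

Suppose m is a square. The projections of wall vectors lie in T* and have square in [−2−m/2, 0). An isotropic binary lattice has only finitely many such vectors. So there are finitely many walls, and the claim holds.

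Suppose m is not a square. Reduction of binary forms moves v ∈ N₁ to a vector with |2B| ≤ |A| ≤ |C|. Then 0 < A² ≤ m. The isotropic vector a = (0,0,2) ∈ 2N₁ satisfies

$$0<|(a,v)|\le 2\lfloor\sqrt m\rfloor\le m.$$

So a wall exists, for both N₁ and N₂. The stabiliser of v contains an element of infinite order, by Pell's equation. Hence the walls accumulate at both ends of each positive cone, and the claim again holds.

Let 𝒲 be the set of pairs (v, positive ray on a wall), and let ℐ be the set of pairs (v, rational isotropic ray in v^⊥). All stabilisers in 𝒳, 𝒲 and ℐ are finite. Define the *mass* of a 𝒢-set to be the sum of 1/|Stab| over its orbits. Counting chambers with a chosen boundary ray in two ways gives

$$\operatorname{mass}\mathcal X=\operatorname{mass}\mathcal W+\tfrac12\operatorname{mass}\mathcal I. \tag{2}$$

A mass for 𝒢 is half the corresponding mass for its subgroup O(N).

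### Step 2. The mass of 𝒲

For (v,ρ) ∈ 𝒲, put H = N∩ρ^⊥. Each of the two generators of H/ℤv has a unique lift a with −m < (a,v) ≤ m. This lift is a wall vector by Lemma 2.3. The ray ρ selects the generator w+H of N/H that is positive on it.

Let ℱ be the set of the resulting data (v,a,w+H). It maps two-to-one onto 𝒲. The group O(N) acts freely on ℱ, because H is nondegenerate. Hence

$$\operatorname{mass}\mathcal W=\tfrac14\,|\mathcal F/O(N)|.$$

The Gram matrix of the basis (v,a,w) has the form

$$\begin{pmatrix}2m&b&p\\ b&2c&q\\ p&q&2s\end{pmatrix},\qquad -m<b\le m,\quad c\ge-1,\quad \Delta=b^2-4mc>0.$$

Its determinant is −2(sΔ+mq²−bpq+cp²), so s is determined by the other entries and det N. An orbit in ℱ is therefore determined by b, c and the class of (p,q) modulo the columns of the Gram matrix of H.

The matrix defines N₁ exactly when its determinant is −2. A suitable integer s exists exactly when

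$$mq^2-bpq+cp^2\equiv1\pmod\Delta .$$

The column lattice has index Δ in ℤ² and contains Δℤ². So there are ν_{b,c}(Δ) orbits with given b and c.

The matrix defines N₂ exactly when it is twice an integral matrix of determinant −1. This forces b to be even, which is equivalent to 4 | Δ. The same computation for the halved matrix gives ν_{b,c}(Δ/4) orbits.

Thus the masses of 𝒲 for N₁ and N₂ add up to the first term of (1).

### Step 3. The mass of ℐ

Let m = l². Every primitive isotropic e ∈ N_k lies in the first summand of a decomposition N_k = U(k)⊕ℤw with w² = 2. For N₁, this holds because the discriminant form has no nonzero isotropic element, so e has divisibility 1. For N₂, choose f ∈ I with (e,f) = 1. If f² is odd, add to f a generator of ⟨e,f⟩^⊥ ≅ ⟨1⟩. Then e and f span a copy of U in I.

So these vectors e form one orbit. The stabiliser of e acts faithfully on e^⊥ = ℤe⊕ℤw. The vector ±w+je splits off with complement U(k) exactly when j is even. Hence the stabiliser consists of the maps w ↦ ±w+2ie with i ∈ ℤ.

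The vectors v orthogonal to e are ±lw+je with gcd(j,l) = 1. The stabiliser acts freely on them, with 2φ(l) orbits. So ℐ has mass φ(l) for each of the two lattices. By (2), together they contribute the last term of (1).

### Step 4. Stabilisers of chambers

The stabiliser of (v,K) is the group of g ∈ O(N) with gv = ±v and gK = K. Such a g permutes the primitive generators of the two boundary rays of K. So it acts on T either trivially or as the reflection exchanging them.

If the reflection in a primitive x ∈ N is integral, then x²/2 divides div(x), which is 1 or 2. So either x² = ±2, or x² = ±4 and div(x) = 2. The second case does not occur in N₁, whose discriminant form takes only the values 0 and 1/2.

If g ≠ 1 acts trivially on T, it is the reflection in v. This reflection is integral exactly when m = 2 and N = N₂.

Now let g act on T as a reflection. It fixes a primitive h ∈ K and negates a primitive δ ∈ T. Since h lies in a chamber, H = N∩h^⊥ contains no wall vector.

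**Case gv = −v.** Then −g is the reflection in h.

If h² = 2, then H is the fixed lattice in Λ of σ composed with this reflection, so it is 2-elementary. If h² = 4, then H(1/2) is an integral binary lattice of determinant −2, so H ≅ ⟨4⟩⊕⟨−2⟩. Writing v = (x,y) in H, we find a wall vector in every case.

- If H = U(k), then m = kxy. An isotropic basis vector a has 0 < |(a,v)| ≤ m.
- If H = ⟨2⟩⊕⟨−2⟩, then m = x²−y² > 2|y|. Take a = (0,1).
- If H = ⟨4⟩⊕⟨−2⟩, then m = 2x²−y². Multiplying y+x√2 by a power of 3+2√2, we may assume |y| ≤ √m. Then 2|y| ≤ 2⌊√m⌋ ≤ m. Take a = (0,1).

So this case does not occur.

**Case gv = v.** Then g is the reflection in δ. If δ² = −2, then δ is a wall vector. Hence N = I(2), and δ has square −2 in I.

Its complement in I is positive definite of determinant 2. It therefore has an orthogonal basis u₁, u₂ with squares 1 and 2, and I is generated by u₁, u₂ and (u₂+δ)/2. So all such δ are equivalent, and the stabiliser of ±δ consists of the sign changes of u₁, u₂ and δ.

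Write v = xu₁+yu₂, with gcd(x,y) = 1 and x²+2y² = m.

- If x is even, then (v+δ)/2 is a wall vector in H, which is excluded.
- If x is odd, then v, δ is a basis of H. By Lemma 2.3, H contains no wall vector. So h does lie in a chamber, and g preserves that chamber.

For given |x| and |y|, the group 𝒢 permutes the choices of signs of x, y and h transitively.

**Conclusion.** For m ≥ 3, exactly t(m) orbits have a stabiliser of order 2, and all other stabilisers are trivial. The number of orbits is therefore the total mass plus t(m)/2, which is (1).

For m = 2, the stabilisers are trivial for N₁ and have order 2 for N₂. The nonzero terms for N₂ are ν_{0,−1}(2) = ν_{2,0}(1) = 1. So N₂ has mass 1/2 and contributes one orbit. This agrees with (1), since t(2) = 1. ∎

**Evaluating ν.** For d dividing Δ, the number ν_{b,c}(d) is a product over the prime powers exactly dividing d. The factor at p is 0 if p divides m, b and c. Otherwise the form can be diagonalised over ℤ_p as αx²+βy² with α a unit; note that b is even when p = 2. For odd p the factor is 1+(α/p), and for p = 2 it is at most 4. Thus $\nu_{b,c}(d)\le2^{\omega(d)+1}$. The sum (1) has O(m²) terms, so parts (1) and (2) of Theorem A give

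$$D_2(n)\ll_\varepsilon n^{2+\varepsilon}. \tag{3}$$

## 5. Lower bounds

From now on, R = √m. Fix σ such that N = Λ^σ has signature (2,r−1) with r ≥ 2, and fix a Euclidean norm on N_ℝ. By Lemma 2.1, any collection of O(N)-orbits of pairs (v,K) gives at least half as many deformation classes.

**Proposition 5.1.** *Fix c₀ > 0 and let m be large. Let V be any set of primitive vectors v ∈ N with v² = 2m and |v| ≤ c₀R. Then the pairs (v,K) with v ∈ V represent* $\gg|V|\,R^{r^2-1}$ *orbits of O(N).*

The proof finds about $R^{r+1}$ walls in each of r−1 directions, and shows that their intersections give many distinct vertices.

*Proof.* Fix v ∈ V. Since v/R lies in a fixed compact set, v^⊥⊗ℝ has an orthogonal basis h₀, ε₁, …, ε_{r−1} of bounded Euclidean norm, with h₀² = 1 and ε_i² = −1. The rays of one positive cone are represented by h = h₀+Σξ_iε_i with |ξ| < 1. For

$$a=\alpha v+R\Big(\beta h_0+\sum\gamma_i\varepsilon_i\Big)$$

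we have (a,v) = 2mα and a² = m(2α²+β²−|γ|²). The hyperplane a^⊥ has equation γ·ξ = β.

**Many walls.** Let **e**_i be the standard basis of ℝ^{r−1}. For β₀ ∈ {0, ±1/(6√r)}, let B_i(β₀) be the set of a ∈ N with

$$|\alpha-\tfrac13|\le\eta,\qquad|\beta-\beta_0|\le\eta,\qquad|\gamma-\tfrac13\mathbf e_i|\le\eta .$$

For small η = η(r) > 0, these are wall vectors, and their walls are close to the hyperplane ξ_i = 3β₀. For large m, each B_i(β₀) has $\asymp R^{r+1}$ elements.

Choose one wall from each set with β₀ ≠ 0. These walls bound a slightly perturbed cube Π inside {|ξ| < 2/3}. For any a_i ∈ B_i(0), 1 ≤ i ≤ r−1, the walls a_i^⊥ meet in a single interior point of Π, which we call a *vertex*. The vectors v/R, a₁/R, …, a_{r−1}/R are bounded and uniformly linearly independent.

**Many vertices.** We claim that for $\gg R^{(r+1)(r-1)}$ choices of the a_i, the lattice spanned by v, a₁, …, a_{r−1} has bounded index in its saturation.

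Suppose a₁, …, a_{k−1} have been chosen with bounded index, where 1 ≤ k ≤ r−1. Let M be the saturation of ⟨v,a₁,…,a_{k−1}⟩. It has covolume ≍ R^k, and each coset of M has O(1) points in a ball of radius O(R).

Identify N/M with the Euclidean projection of N orthogonal to M. This lattice has rank ℓ = r+1−k ≥ 2 and covolume ≍ R^{−k}. Its successive minima λ_i are O(1), because it is generated by the projections of a fixed basis of N. By Minkowski's second theorem, ∏λ_i ≍ R^{−k}, and in particular λ₁ ≫ R^{−k}. For Y ≥ λ₁, the number of its vectors of length at most Y is

$$\ll\prod_i\max(1,Y/\lambda_i)\ll R^k(Y+Y^\ell).$$

Every a ∈ B_k(0) has nonzero image in N/M. The number of a whose image is divisible by some integer j > j₀ is therefore

$$\ll\sum_{j_0<j\ll R^{k+1}}R^k\Big(\frac Rj+\frac{R^\ell}{j^\ell}\Big)\ll R^{k+1}\log R+\frac{R^{r+1}}{j_0}.$$

For a large constant j₀ and large m, this is less than half of |B_k(0)|. Choosing any other element as a_k multiplies the index by at most j₀. The claim follows by induction.

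The vertex h of such a tuple determines its saturation N∩h^⊥. This lattice has only O(1) vectors of length O(R). So each vertex comes from O(1) of these tuples, and there are $\gg R^{r^2-1}$ distinct vertices.

**Many chambers.** Choose a generic linear function of ξ. At a vertex, take r−1 independent walls through it. On one of the closed orthants they define, the function has its unique minimum at the vertex. Choose a chamber in this orthant whose closure contains the vertex. The chamber determines the vertex as its unique minimum point, so distinct vertices give distinct chambers. All these chambers lie in Π, because Π is bounded by walls.

**Many orbits.** For all v ∈ V and h ∈ Π, the positive planes ⟨v,h⟩ lie in one compact set, independent of m. The group O(N) acts properly discontinuously on the space of positive planes. So each orbit contains only O(1) of the pairs (v,K) just constructed. ∎

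### Proof of Theorem A(3)

Every binary form of discriminant 4m is SL₂(ℤ)-equivalent to one with coefficients O(R). If m is not a square, take a Gauss-reduced form. If m is a square, take (A,±√m,0) with |A| ≤ √m.

A subgroup of finite index in SL₂(ℤ) preserves N₂. So, for both k = 1 and k = 2, every O(N_k)-orbit of v contains a vector of norm O(R). Proposition 5.1 with V = {v} gives ≫ R³ deformation classes for large m. Decreasing the constant covers the remaining m.

Finally, each set J in Theorem A(1) is nonempty. So for large n only the three classes with μ = 0 consist of a single deformation class. ∎

### The lower bounds in Theorem B

**Rank r = 2.** Take N = N₁. By Proposition 5.1, it suffices to find $\gg_\varepsilon m^{1/2-\varepsilon}$ primitive vectors v of norm O(R).

If m = l², use (A,l,0) with 0 < A ≤ l and gcd(A,l) = 1.

Otherwise use the primitive Gauss-reduced forms of discriminant 4m. Let h⁺ be the narrow class number and ε⁺ the fundamental unit of norm 1 for this discriminant. There are h⁺ cycles of reduced forms. The unit ε⁺ is the product of the reduced quadratic irrationals in any one cycle, and each of these is less than 2√m. So there are at least h⁺ log ε⁺ / log(2√m) reduced forms. By the class number formula and Siegel's theorem [S], $h^+\log\varepsilon^+\gg_\varepsilon m^{1/2-\varepsilon}$.

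Together with (3), this proves $D_2(n)=n^{2+o(1)}$.

**Rank r ≥ 3.** Write Λ = U²⊕(U²⊕E₈²). The second summand contains 18 mutually orthogonal vectors of square −2. Let σ be the identity on the first summand, and minus the product of the reflections in r−3 of these vectors on the second. Then N = U²⊕E, with E negative definite of rank r−3.

For v = (x,y,u) with x, y ∈ ℤ² and u ∈ E, the equation v² = 2m reads x·y = m−u²/2. Choose any u with |u| ≤ R and any primitive y with R ≤ |y| ≤ 2R. There is then an integral solution x = O(R). This gives $\gg R^{r-1}$ primitive vectors v, and Proposition 5.1 yields

$$D_r(n)\gg R^{(r-1)+(r^2-1)}=m^{(r-1)(r+2)/2}.$$

For r = 3 there are more vectors. For each divisor g ≤ R of m, take y = gy′ with y′ primitive and R ≤ |y| ≤ 2R. There are ≫ R²/g² choices. The equation x·y′ = m/g has g consecutive solutions of size O(R). At least φ(g) of them make v primitive, because each prime dividing g excludes at most one residue class. The number of vectors v is thus

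$$\gg R^2\sum_{g\mid m,\ g\le R}\frac{\varphi(g)}{g^2}\gg R^2\sum_{d\mid m}\frac1d .$$

For the last inequality, the divisors g > R contribute o(1), and the full sum is at least

$$\prod_{p\mid m}(1+p^{-1}-p^{-2})\gg\prod_{p\mid m}(1-p^{-1})^{-1}\ge\sum_{d\mid m}\frac1d.$$

Proposition 5.1 now gives the lower bound for D₃(n).

## 6. Upper bounds

The arithmetic group O(Λ) has finitely many conjugacy classes of involutions, so we may fix σ. Its centraliser has finite index in the product of the orthogonal groups of the two eigenlattices. By Lemma 2.1, it suffices to bound the number of orbits of pairs (v,K) under any fixed subgroup of finite index in this product.

### 6.1. Orbits of v

**Lemma 6.1.** *Let M be an even 2-elementary lattice of signature (k,l). Then M_ℚ has Witt index min(k,l). If k, l ≥ 2, the number of O(M)-orbits of primitive vectors of square 2m is bounded independently of m.*

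*Proof.* The form on M/2M is alternating, so it has even rank. Hence |det M| = 2^a with a ≡ k+l mod 2.

The lattices M and ⟨2⟩^k⊕⟨−2⟩^l therefore have the same signature and the same determinant modulo squares. Both are unimodular at odd primes, so their Hasse invariants agree there. By Hilbert reciprocity they also agree at 2. The Hasse–Minkowski theorem gives the first claim.

Let M′ be a maximal even overlattice of M. A primitive isotropic e ∈ M′ has divisibility 1, since otherwise we could adjoin e/div(e). So M′ splits off U, and the complement is again maximal. If k, l ≥ 2, it follows that U² ⊂ M′.

A primitive vector of M is a bounded multiple of a primitive vector of M′. The groups O(M) and O(M′) are commensurable. The second claim now follows from (V). ∎

Applied to N and P, this proves the statement on conjugacy classes in Theorem B.

### 6.2. Reduction theory

Let M be as in Lemma 6.1, with k ∈ {1,2} and k ≤ l. A maximal positive subspace z ⊂ M_ℝ defines a Euclidean norm |·|_z, obtained by reversing the sign of the form on z^⊥. It satisfies |(x,y)| ≤ |x|_z|y|_z.

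Consider bases e₁, …, e_k, f₁, …, f_k, w₁, …, w_s of M_ℚ in which (e_i,f_i) = 1, the w_j² are negative even integers, and all other products vanish. For powers of two t₁ ≥ … ≥ t_k ≥ 1, put

$$\Big|\sum(x_ie_i+y_if_i)+\sum u_jw_j\Big|_t^2=\sum\big(x_i^2/t_i^2+t_i^2y_i^2\big)+\sum u_j^2 .$$

We use the covering theorem for Siegel sets [Bo, §§13, 15] in the following form.

**(VI)** There are finitely many such bases and a constant κ with the following property. Every z is O(M)-equivalent to one satisfying

$$\kappa^{-1}|\cdot|_t\le|\cdot|_z\le\kappa\,|\cdot|_t \tag{4}$$

for one of these bases and some t.

Fix a positive integer d that clears all denominators in the changes of basis, in both directions, between these bases and a basis of M. If t₁ ≪ R, counting coordinates gives

$$\#\{a\in M:\ |a|_t\ll R\}\ll R^{\operatorname{rk}M}. \tag{5}$$

### 6.3. Sign +

Let r ≥ 3. Put θ = Σ_{g|m} 1/g if r = 3, and θ = 1 otherwise.

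**Proposition 6.2.** *The number of O(N)-orbits of pairs (v,K) is* $\ll\theta R^{(r-1)(r+2)}$.

*Proof.* Normalise positive vectors h ∈ v^⊥ by h² = 1, so that they form two copies of hyperbolic (r−1)-space. Put z = ⟨v,h⟩. Then |v|_z² = 2m. If a is a wall vector orthogonal to h, then

$$|a|_z^2=(a,v)^2/m-a^2\le m+2<4R^2. \tag{6}$$

**Step 1. Every chamber contains an h such that |e|_z ≥ 1/(2R) for all nonzero e ∈ N.**

Suppose that e is primitive and |e|_z ≤ 1/(2R). The integers e² and (e,v) have absolute value less than 1, so they vanish. By (6), (a,e) also vanishes for every wall vector a orthogonal to h. Any two such vectors e are orthogonal and isotropic in the hyperbolic lattice T, so they are proportional.

Start at any h ∈ K. If such an e exists, move h along the geodesic away from the boundary point e, until |e|_z = √2·|(e,h)| equals 1/(2R). A wall meeting this segment would contain e, hence the whole geodesic, hence the starting point. So the segment stays in K. Its endpoint has the required property.

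For one of the bases in (VI), let S_t(κ) be the set of pairs (v,K) such that (4) holds for some h ∈ K. Since de₁ ∈ N and |de₁|_t = d/t₁, Step 1 shows that every orbit meets some S_t(κ) with t₁ ≪ R. We consider only these t.

**Step 2. For any fixed κ′, each v occurs in** $O(R^{r^2-1})$ **pairs of S_t(κ′).**

Suppose h and h′ both satisfy (4) with constant κ′. Then 2(h,h′)²−1 = |h′|_z² ≤ κ′⁴. So, up to sign, all such points lie in one hyperbolic ball of bounded radius.

By (6), a wall meeting this ball has |a|_t ≪ R. By (5), there are $O(R^{r+1})$ such walls. In dimension r−1 they cut the ball into $O(R^{(r+1)(r-1)})$ regions.

**Step 3. The number of v occurring in S_t(κ′) is** $\ll\theta\,t_1^{1/2}R^{r-1}$.

Here s = r−3. The coordinates (x,y,u) of dv are integers, |dv|_t ≪ R, and

$$x_1y_1+x_2y_2=d^2m+Q(u),$$

where Q is a fixed positive diagonal integral form in s variables. In particular y ≠ 0.

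Fix u, and write y = gy′ with y′ primitive. Then g divides d²m+Q(u), and g ≪ R. Put ‖y′‖² = t₁²y₁′²+t₂²y₂′², so that ‖y′‖ ≪ R/g.

For given y, the solutions x differ by multiples of (y₂′,−y₁′). This vector has t-norm ‖y′‖/(t₁t₂). So there are O(Rt₁t₂/‖y′‖) solutions x.

The number of y′ with y₁′ ≠ 0 and ‖y′‖ ≤ Y is O(Y²/(t₁t₂)). Summing over dyadic ranges of Y, these y′ contribute O(R²/g) solutions. The vectors y′ = (0,±1) contribute O(Rt₁). The number of v is therefore

$$\ll\sum_{|u|\ll R}\ \ \sum_{g\mid d^2m+Q(u),\ g\ll R}\Big(\frac{R^2}g+Rt_1\Big).$$

The integer d²m+Q(u) is O(R²), so it has $O(R^{1/2})$ divisors. The second term thus contributes $\ll R^{s+3/2}t_1\ll R^{s+2}t_1^{1/2}$.

If s = 0, the first term contributes ≪ θR². If s ≥ 1, fix u₂, …, u_s. The divisibility condition is then a congruence q₁u₁² ≡ const mod g, with q₁ fixed, and it has $O(g^{2/3})$ solutions modulo g. So the first term contributes

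$$\ll R^{s+2}\sum_g g^{-4/3}\ll R^{s+2}.$$

Since s+2 = r−1, this proves Step 3.

**Step 4. For a suitable constant κ′, every orbit meeting S_t(κ) has at least t₁t₂ elements in S_t(κ′).**

For j ∈ ℤ, the map

$$E_j(a)=a+jd^2\big((a,e_1)e_2-(a,e_2)e_1\big)$$

is an isometry of N, with inverse E_{−j}. For |j| ≤ t₁t₂, its operator norm with respect to |·|_t is bounded. So these E_j map S_t(κ) into S_t(κ′), with κ′ independent of t and m. The vectors E_j(v) are distinct, because y ≠ 0.

Combining the four steps, the number of orbits is

$$\ll\theta R^{(r-1)+(r^2-1)}\sum_{t_1\ge t_2\ge1}t_1^{-1/2}t_2^{-1}.$$

The sum runs over powers of two, so it converges. ∎

### 6.4. Sign −

Let r ≥ 3. We first count the O(P)-orbits of v.

- For r ≤ 19 there are O(1) orbits, by Lemma 6.1.
- For r = 21 the lattice P is definite of rank 3, so there are O(R³) vectors v.
- For r = 20 the group O(P) acts with finite covolume on hyperbolic 3-space. It acts cocompactly on the complement of an invariant family of disjoint horoballs. The plane v^⊥ is not contained in a horoball, so some translate of it meets a fixed compact set. Thus v is equivalent to a vector of norm O(R), and there are O(R⁴) orbits.

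Now fix v. The isometries of T acting trivially on A_T extend to Λ by the identity on P. They form a subgroup of fixed finite index in O(T). By Lemma 2.2, the walls belong to the O(T)-invariant arrangement

$$\{\delta^\perp:\ \delta\in T,\ -2m-8\le\delta^2<0\}.$$

It suffices to count the O(T)-orbits of regions of this arrangement.

Put z = ℝh. A hyperplane of the arrangement through h has |δ|_z² ≤ 2m+8 < 16R². The argument of Step 1, with 1/(4R) in place of 1/(2R), shows that every region contains a point at which all nonzero vectors of T have length at least 1/(4R).

By (VI) with k = 1, such a point is equivalent to one in one of O(log m) balls of bounded radius, indexed by the bases and by t₁ ≪ R. By (5), each ball meets O(R^r) hyperplanes. So there are $O(R^{r(r-1)}\log m)$ orbits of regions.

The number of deformation classes of sign − is therefore $\ll m^{r(r-1)/2}\log m$ for r ≤ 19, and $\ll m^{r(r-1)/2+2}\log m$ for r = 20, 21. Since

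$$\frac{(r-1)(r+2)}2=\frac{r(r-1)}2+(r-1),$$

both bounds are $o(m^{(r-1)(r+2)/2})$.

### 6.5. End of the proof of Theorem B

Sections 6.3 and 6.4 give upper bounds matching the lower bounds of Section 5 for all r ≥ 3. The case r = 2 was completed in Section 5.

For r = 1, each v has two chambers. In sign + the lattice N is definite of rank 2, and in sign − Lemma 6.1 applies to P. Hence D₁(n) ≪ n.

The sum of the D_r(n) is thus dominated by r = 21, where the exponent is 20·23/2 = 230. ∎
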